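\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\tA}{\tilde A}
\newcommand{\tB}{\tilde B}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Perfect Matchings of Expanders are Local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a uniformly random perfect matching of a regular graph $G$. For dense expanders, work of Spiro and Surya and of Granet and Joos shows that the number of edges $R$ shares with a fixed matching is asymptotically Poisson. We treat graphs of bounded degree. Suppose that $G$ is any regular bipartite expander, or any regular graph of even order with a sufficiently large two-sided spectral gap. We prove that the law of $R$ near almost every vertex is determined, up to a small error, by a bounded neighborhood of that vertex. Consequently, uniform perfect matchings converge along every Benjamini--Schramm convergent sequence of such graphs, and the number of edges $R$ shares with any fixed subgraph is exponentially concentrated around a locally computable value. Both results come from a rigidity theorem: all random near-perfect matchings of nearly maximal entropy have the same local statistics.
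\end{abstract}

\section{Introduction}

Choose a perfect matching $R$ of a regular graph $G$ uniformly at random, and compare it with a perfect matching fixed in advance. How many edges do they share? For a complete bipartite graph this is the number of fixed points of a random permutation, which is asymptotically Poisson with mean $1$. Spiro and Surya~\cite{SS} proved a Poisson law for all balanced complete multipartite graphs, confirming a conjecture of Johnston, Kayll, and Palmer~\cite{JKP}, and they asked how far this behavior extends to other regular graphs. Granet and Joos~\cite{GJ} showed that it holds in every regular robust expander whose degree $d$ is linear in its order, and that each edge of such a graph lies in $R$ with probability $(1+o(1))/d$.

When $d$ is bounded there is no universal answer like $1/d$, since short cycles near an edge affect its probability. The natural substitute is \emph{locality}: the law of $R$ near a vertex should be determined by the structure of $G$ near that vertex. For a random matching which is not required to be perfect, locality holds in every graph of bounded degree~\cite{HL,KK,BGKNT}. Perfect matchings are much more sensitive. Ab\'ert, Csikv\'ari, Frenkel, and Kun~\cite{ACFK} constructed regular bipartite graphs which look alike locally but have exponentially different numbers of perfect matchings.

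Expansion removes this particular problem. The logarithm of the number of perfect matchings of an $n$-vertex regular bipartite expander is determined up to $o(n)$ by its local structure~\cite{ACFK,GK}, and Ebrahimnejad, Nagda, and Oveis Gharan~\cite{ENO} compared perfect and near-perfect matchings in non-bipartite graphs with a large spectral gap. It is also known that non-amenable Cayley graphs have invariant random perfect matchings~\cite{LN,CL}. These results do not say what a \emph{typical} perfect matching looks like. Local statistics are derivatives of the logarithm of a weighted count, so an estimate for the count leaves open that several phases with different statistics coexist. To our knowledge, locality of $R$ has not been established for any general class of bounded degree expanders with many short cycles.

In this paper we prove it for the following graphs. We allow edge weights, and the uniform case is $K=1$.

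\begin{defn}
Fix $d\ge 3$, $\gamma>0$ and $K\ge 1$, and let $\lambda=\lambda(K)>0$ be a sufficiently small constant. An \emph{expander} is a $d$-regular graph $G$ on $n$ vertices, with weights $w:E(G)\to[1/K,K]$, which satisfies one of the following.
\begin{enumerate}
\item[(E1)] $G$ is bipartite, and $|N(S)|\ge |S|+\gamma\min\{|S|,n/2-|S|\}$ for every subset $S$ of either class.
\item[(E2)] $n$ is even, and all adjacency eigenvalues of $G$ but the largest have absolute value at most $\lambda d$.
\end{enumerate}
\end{defn}

Expanders have perfect matchings, by Hall's theorem in case (E1) and by \cite[Theorem 4.3]{KS} in case (E2). A sequence of graphs, possibly with marked edges, \emph{converges locally}~\cite{BS} if for every $r$ the isomorphism type of the ball of radius $r$ around a uniformly random vertex converges in distribution.

\begin{thm}\label{thm:limit}
Let $G_i$ be a locally convergent sequence of unweighted expanders whose orders tend to infinity, and let $R_i$ be a uniformly random perfect matching of $G_i$. Then $(G_i,R_i)$ converges locally, and its limit depends only on the local limit of $G_i$. The frequencies of marked balls in a single sample of $R_i$ converge in probability to the same limit.
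\end{thm}

There is no assumption on the limit graph, and $\gamma$ can be arbitrarily small. The theorem applies, for example, to the bipartite double covers of the Cayley graphs of $\mathrm{SL}_3(\mathbb{Z}/p\mathbb{Z})$ with respect to the elementary matrices, which are far from being locally tree-like.

Our next result gives the local rule. Let $w(M)=\prod_{e\in M}w(e)$, and from now on let $R$ be a perfect matching chosen with probability proportional to $w(R)$. A \emph{hole} of a matching is a vertex that it does not cover. The \emph{monomer--dimer matching with activity $x>0$} is a matching $M$ chosen with probability proportional to $w(M)x^{\#\text{holes}}$. Let $V(v,r)$ be the set of vertices within distance $r$ of $v$, and let $M[v,r]$ be the set of edges of $M$ that meet $V(v,r)$.

\begin{thm}\label{thm:local}
For all $r\ge0$ and $\eta>0$ there exist $x,\delta>0$ and $s>r$ such that the following hold for every expander with $n\ge 1/\delta$ vertices.
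\begin{enumerate}
\item[(a)] If $Q_v$ is the monomer--dimer matching with activity $x$ in the subgraph induced by $V(v,s)$, then
\[\frac1n\sum_v \TV\big(R[v,r],\,Q_v[v,r]\big)\le\eta.\]
\item[(b)] If $X=\sum_v\phi_v(R[v,r])$ for any functions $\phi_v$ with values in $[-1,1]$, then $\Pr(|X-\E X|\ge \eta n)\le e^{-\delta n}$.
\end{enumerate}
\end{thm}

In particular, for any edge set $D$, the number of shared edges $|R\cap D|$ is exponentially likely to be close to a value that can be read off from balls of bounded radius. For unweighted graphs of growing girth this value is $|D|/d+o(n)$, by symmetry.

Both theorems follow from a rigidity statement. Let $Z$ be the total weight of the perfect matchings of $G$. The \emph{free energy} of a random matching $A$ is
\[f(A)=H(A)+\E\log w(A),\]
where $H$ is Shannon entropy. Among random perfect matchings $f$ is maximized by $R$, and $f(R)=\log Z$.

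\begin{thm}\label{thm:rigid}
For all $r\ge 0$ and $\eta>0$ there exists $\delta>0$ with the following property. Let $A$ be a random matching of an expander with $n\ge1/\delta$ vertices. If $A$ has at most $\delta n$ holes in expectation and $f(A)\ge\log Z-\delta n$, then
\[\frac1n\sum_v\TV\big(A[v,r],\,R[v,r]\big)\le\eta.\]
\end{thm}

Thus the dimer model on an expander has no phase coexistence, whatever the weights.

\textbf{Notation}. We write $I(\cdot\,;\cdot)$ for mutual information and $Z_j$ for the total weight of the matchings with exactly $j$ holes. The multigraph union of matchings $A,B$ is $A+B$. To \emph{exchange} one of its components is to move the $A$-edges of that component to $B$ and its $B$-edges to $A$; this preserves $w(A)w(B)$. Doubled edges do not count as cycles. The \emph{variational principle} is the fact that $H(X)+\E\log W(X)\le\log\sum_y W(y)$ for a positive function $W$ on a finite set, with equality when the law of $X$ is proportional to $W$. Implicit constants may depend on $d,\gamma,K$ and on any radius that has been fixed. Statements involving $o(\cdot)$ refer to a sequence of expanders with $n\to\infty$.

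\section{Proof Sketch}

Suppose that $A$ and $B$ are independent random perfect matchings with nearly maximal free energy but different local statistics. Taking them as far apart as possible, we can assume that learning $o(n)$ bits about either one does not change its local statistics.

We cut the cycles of $A+B$ into pieces of size at most $\sqrt n$ and exchange each piece with probability $1/2$. This gives matchings $\tA,\tB$ with essentially the same union and at least about the same joint entropy. Neither of them can have much more free energy than $R$, so they are nearly independent. After we reveal $o(n)$ bits, they are close to independent near almost every vertex.

Now encode the law of a matching near a vertex by its generating polynomial $g$. Taking the union of independent matchings multiplies these polynomials, so $g_{\tA}\,g_{\tB}\approx g_A\,g_B$. If no nearby edge has negligible probability, then unique factorization leaves only two options: $(\tA,\tB)$ looks like $(A,B)$ or like $(B,A)$. Nearby vertices must choose the same option, and by expansion almost all vertices do. This is impossible, because the exchanges were independent and each of them affected few vertices.

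It remains to deal with edges of negligible probability, which is done in Proposition~\ref{prop:live}. Under (E2) a switching argument shows that there are few of them. Under (E1) there can be many, since a single heavy perfect matching may dominate. There we show that such edges are incompatible with the long cycles that $A+B$ must contain.

Several ingredients have precedents. Swapping parts of two independent samples is Sheffield's method~\cite{She}, which Chandgotia, Sheffield, and Wolfram~\cite{CSW} adapted to dimers in $\mathbb{Z}^3$. Revealing random coordinates to create local independence is the pinning technique of~\cite{Mon,RT}. Our use of irreducible factors parallels the irreducibility of the basis polynomial of a connected matroid~\cite{COSW}. Short augmenting paths in expanders appear in~\cite{GK,ACFK,ENO}, and switchings are counted by random walks in~\cite{GJ}.

\section{Proof of Results}

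The argument has four parts. We begin by comparing perfect and near-perfect matchings. We next prove Theorem~\ref{thm:rigid} assuming Proposition~\ref{prop:live}, and deduce the other two theorems from it. The last subsection proves Proposition~\ref{prop:live}.

\subsection{Augmenting Paths}

We first count augmenting paths under (E2). Given a matching $M$, let $\pi$ be the involution that swaps the ends of each edge of $M$ and fixes the holes. Let $T$ be the transition matrix of the walk that moves from $u$ to $\pi(y)$, where $y$ is a uniformly random neighbor of $u$. It is doubly stochastic and has norm at most $\lambda$ on vectors of sum zero, so
\begin{equation}\label{eq:mix}
\sum_{u\in S}T^i(u,X)\le \lambda^i\sqrt{|S||X|}+|S||X|/n\qquad\text{for all }S,X\subseteq V(G).
\end{equation}
For $2\le j\le n$, let $k=k(j)$ be the least integer with $(4\lambda)^{2k}\le j/(4n)$. We take $\lambda$ so small that
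\begin{equation}\label{eq:cheap}
16^k(2K)^{4k+1}=O\big((n/j)^{1/100}\big).
\end{equation}

\begin{lemma}\label{lem:paths}
There exists $\eps_0>0$ such that the following holds under (E2). Let $M$ be a matching with $j$ holes, where $2\le j\le\eps_0n$, and let $O$ be the vertex set of some edges of $M$, with $j+|O|\le 40j$. Then $M$ has at least
\[\frac{d^{2k+1}j^2}{18\cdot16^k\,n}\]
augmenting paths that avoid $O$ and contain exactly $2k$ edges of $M$.
\end{lemma}

\begin{proof}
Let $\theta=\sqrt\lambda$, let $S$ be the set of holes, and let $X_0=S\cup O$. As $4\lambda\le\theta^{3/2}$, the minimality of $k$ gives $\theta^{-k}\le\theta^{-1}(4n/j)^{1/3}$. Hence $\theta^{-k}|X_0|/n\le1/100$ if $\eps_0$ is small. Define
\[\Phi_t(u,X)=\sum_{i=1}^{k-t}\theta^{-i}\,T^i(u,X).\]
By \eqref{eq:mix}, the average of $\Phi_0(u,X_0)$ over $u\in S$ is at most $2\sqrt{40}\,\theta+1/50\le1/10$. Since $j$ is even, we can find disjoint sets $S_1,S_2\subseteq S$, each of size at least $j/3$, on which $\Phi_0(u,X_0)\le1$.

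Color each hole and each edge of $M$ with $1$ or $2$ uniformly at random, giving covered vertices the color of their edge. A given vertex has fewer than $d/3$ neighbors of some color with probability at most $2e^{-d/36}$, and this event is independent of all but $2d^2$ of the others. The trace of the squared adjacency matrix shows that $d\ge1/(2\lambda^2)$, as $n\ge 2/\eps_0$ is large. By the Lov\'asz local lemma, we can therefore fix a coloring in which every vertex has at least $d/3$ neighbors of each color.

For $a\in\{1,2\}$ we grow a random alternating path from a uniformly random $u_0\in S_a$. Suppose that after $t<k$ steps its tip is $u_t$ and $\Phi_t(u_t,X_t)\le1$, where $X_t$ is $X_0$ together with the vertices used so far. Let $y$ be a uniformly random neighbor of $u_t$ and let $u=\pi(y)$. The definition of $\Phi_t$ gives
\[\Pr(u\in X_t)\le\theta,\qquad \E\,\Phi_{t+1}(u,X_t)\le\theta,\]
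and \eqref{eq:mix} gives $\Phi_{t+1}(u,\{u,y\})\le4\theta+4\theta^{-k}/n\le1/2$. So all but $3\theta d$ neighbors $y$ satisfy $u\notin X_t$ and $\Phi_{t+1}(u,X_t\cup\{u,y\})\le1$. At least $d/4$ of these have color $a$. We choose one of them uniformly and put $u_{t+1}=\pi(y)$. Since $X_t$ is invariant under $\pi$, this extends the path by a new edge of $M$ outside $O$.

The law $\mu_t$ of $u_t$ satisfies $\mu_{t+1}\le4\mu_tT$ pointwise, so $\|\mu_{t+1}\|_2\le4\lambda\|\mu_t\|_2+4/\sqrt n$. As $\|\mu_0\|_2\le\sqrt{3/j}$, we get $\|\mu_k\|_2\le6/\sqrt n$. Grow the two paths independently. They are disjoint because of the coloring, and by (E2) their tips are adjacent with probability at least $d(1-36\lambda)/n\ge d/(2n)$. In this case they form an augmenting path of the required kind. Each outcome has probability at most $(3/j)^2(4/d)^{2k}$, and the bound follows.
\end{proof}

\begin{lemma}\label{lem:repair}
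In an expander, every matching with $j\ge1$ holes differs from some perfect matching in $O(j\log(en/j))$ edges, and $Z_j\le Z\,(en/j)^{O(j)}$. Under (E2) we have $Z_j\le Z\,(en/j)^{2j}$ for $j\le\eps_0n$, after decreasing $\eps_0$ if necessary.
\end{lemma}

\begin{proof}
Assume (E1), and let $S_0$ be any set of at least $j/4$ holes in one class. As long as $N(S_i)$ contains no hole, let $S_{i+1}$ be the set of partners of $N(S_i)$. Then $|S_{i+1}|=|N(S_i)|\le n/2-j/2$, so by (E1) the process stops within $O(\log(en/j))$ steps. As $G$ is bipartite, this yields an augmenting path of length $O(\log(en/j))$ starting in $S_0$. Hence at least $j/4$ holes start such a path. An augmentation is undone by specifying the first vertex of its path and the steps taken, so
\[Z_j\cdot j/4\le Z_{j-2}\cdot n\,(en/j)^{O(1)}.\]
Both claims follow by induction on $j$.

Assume (E2). The claims are trivial for $j>\eps_0n$. For smaller $j$ we use Lemma~\ref{lem:paths} with $O=\emptyset$. Each augmentation changes the weight by a factor of at most $K^{4k+1}$ and can be undone in at most $nd^{2k}$ ways. By \eqref{eq:cheap} we get $Z_j\le Z_{j-2}\cdot O((n/j)^{2.01})$, and we again use induction.
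\end{proof}

By the variational principle and the concavity of $j\log(en/j)$, any random matching $A$ with at most $\eps n$ holes in expectation satisfies
\begin{equation}\label{eq:upper}
f(A)\le\log Z+O\big(\eps\log(e/\eps)\,n\big)+\log(n+1).
\end{equation}

Call a sequence of random perfect matchings $A$ \emph{almost optimal} if $f(A)\ge\log Z-o(n)$. The following is our main technical result.

\begin{prop}\label{prop:live}
Let $A,B$ be independent and almost optimal. Suppose that, for some fixed $\delta>0$ and some $L\to\infty$, the cycles of $A+B$ of length greater than $L$ contain at least $\delta n$ vertices in expectation. Then for every $\eta>0$ there exists $c>0$ such that, for large $n$, all but $\eta n$ edges $e$ satisfy $\Pr(e\in A)+\Pr(e\in B)\ge c$.
\end{prop}

Its proof is given in Subsection~\ref{sec:live}.

\subsection{Rigidity}

Fix a vertex $v$ and a radius $r$, and let $W$ be the set of edges meeting $V(v,r)$. For laws $\kappa,\kappa'$ on matchings contained in $W$, let $\kappa*\kappa'$ be the law of the multigraph union of independent samples.

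\begin{lemma}\label{lem:factor}
For all $r,c,\theta$ with $c,\theta>0$ there exists $\theta'>0$ such that the following holds. Let $\kappa,\kappa',\alpha,\alpha'$ be laws on matchings contained in $W$. Suppose that samples of $\kappa$ and $\kappa'$ always cover $V(v,r)$, and that for every edge of $W$ its probabilities under $\kappa$ and $\kappa'$ sum to at least $c$. If $\TV(\alpha*\alpha',\kappa*\kappa')\le\theta'$, then $(\alpha,\alpha')$ is coordinatewise within total variation distance $\theta$ of $(\kappa,\kappa')$ or of $(\kappa',\kappa)$.
\end{lemma}

\begin{proof}
There are finitely many possibilities for $(V(v,r),W)$ up to isomorphism. By compactness it is enough to show that $\alpha*\alpha'=\kappa*\kappa'$ implies $\{\alpha,\alpha'\}=\{\kappa,\kappa'\}$. In this situation samples of $\alpha$ and $\alpha'$ also cover $V(v,r)$.

Let $g_\kappa=\sum_M\kappa(M)\prod_{e\in M}z_e$, so that $g_\alpha g_{\alpha'}=g_\kappa g_{\kappa'}$. We normalize irreducible factors to equal $1$ when all $z_e=1$. Since $g_\kappa$ has degree at most one in each variable, its irreducible factors use disjoint sets of variables. For $u\in V(v,r)$, exactly one factor $g_{\kappa,u}$ uses a variable at $u$. Indeed, some factor does because $u$ is covered, and if two did, then $g_\kappa$ would have a monomial with two edges at $u$. Every irreducible factor of $g_\kappa$ is $g_{\kappa,u}$ for some $u$. The same holds for the other three laws, so unique factorization gives
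\[\{g_{\alpha,u},g_{\alpha',u}\}=\{g_{\kappa,u},g_{\kappa',u}\}\quad\text{as multisets, for every }u\in V(v,r).\]

By symmetry assume that $(g_{\alpha,u},g_{\alpha',u})=(g_{\kappa,u},g_{\kappa',u})$ for $u=v$. We show that this identity passes from $u$ to any neighbor $y\in V(v,r)$. The edge $uy$ has positive probability under $\kappa$, say. Then $g_{\kappa,u}=g_{\alpha,u}$ uses $z_{uy}$, so it equals both $g_{\kappa,y}$ and $g_{\alpha,y}$, and hence also $g_{\kappa',y}=g_{\alpha',y}$. As $V(v,r)$ is connected, the identity holds for all $u$. Thus $g_\alpha=g_\kappa$ and $g_{\alpha'}=g_{\kappa'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Write $\kappa^A_{v,r}$ for the law of $A[v,r]$, viewed as a vector of probabilities, and put
\[\Delta(A,B)=\frac1n\sum_v\sum_{r\ge0}2^{-r}\big\|\kappa^A_{v,r}-\kappa^B_{v,r}\big\|_2^2.\]
Suppose that the theorem fails, and take a sequence of counterexamples with $\delta\to0$. By Lemma~\ref{lem:repair} we can make each counterexample perfect by changing $o(n)$ edges in expectation. This changes its free energy by $o(n)$ and its averaged local laws by $o(1)$. So there is an almost optimal sequence whose $\Delta$-distance from $R$ is bounded away from zero.

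Let $D_n(m)$ be the maximum of $\Delta(A,B)$ over random perfect matchings with $f(A),f(B)\ge\log Z-n/m$. Pass to a subsequence along which $D_n(m)$ converges for each positive integer $m$. The limits decrease to some $D>0$ as $m\to\infty$. Letting $m$ grow slowly with $n$, we obtain almost optimal $A,B$ with $\Delta(A,B)\to D$. We take $A$ and $B$ to be independent.

\begin{claim}\label{cl:pure}
Let $\Y$ be any random variable with $I(A;\Y)=o(n)$. For every fixed $r$, the conditional law of $A[v,r]$ given $\Y$ is within total variation distance $o(1)$ of $\kappa^A_{v,r}$, on average over $v$ and $\Y$. The same holds for $B$.
\end{claim}

\begin{proof}
Let $A_\Y$ have the conditional law of $A$ given $\Y$. We have $f(A_\Y)\le\log Z$ and $\E f(A_\Y)=f(A)-I(A;\Y)=\log Z-o(n)$. Hence for each fixed $m$ we have $f(A_\Y)\ge\log Z-n/m$ with probability $1-o(1)$, and so $\E\Delta(A_\Y,B)\le D+o(1)$. Expanding the squares gives $\E\Delta(A_\Y,B)=\Delta(A,B)+\E\Delta(A_\Y,A)$. Therefore $\E\Delta(A_\Y,A)=o(1)$.
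\end{proof}

Passing to a further subsequence, fix $r_0$ and $0<\beta\le 2$ such that the vectors $c_v=\kappa^A_{v,r_0}-\kappa^B_{v,r_0}$ satisfy $\sum_v\|c_v\|_2^2\ge\beta n$. For matchings $M,M'$ define
\[\xi_v(M,M')=c_v(M[v,r_0])-c_v(M'[v,r_0]).\]
Then $|\xi_v|\le2$ and $\E\,\xi_v(A,B)=\|c_v\|_2^2$.

\begin{claim}\label{cl:long}
The pair $A,B$ satisfies the hypothesis of Proposition~\ref{prop:live}.
\end{claim}

\begin{proof}
Obtain $(A^*,B^*)$ by exchanging each cycle of $A+B$ independently with probability $1/2$. The relative entropy of the law of $(A,B)$ with respect to that of $(A^*,B^*)$ is
\[H(A^*,B^*)-H(A,B)\le2\log Z-f(A)-f(B)=o(n).\]
Fix $L$, and let $\xi$ be the sum of $\xi_v$ over those $v$ for which $V(v,r_0)$ meets no cycle longer than $L$. Given $A+B$, the variable $\xi(A^*,B^*)$ has mean zero by symmetry. Exchanging a cycle of length $\ell\le L$ changes it by $O(\ell)$, and longer cycles have no effect. The bounded differences inequality gives $\log\E e^{t\xi(A^*,B^*)}=O(t^2Ln)$. By the variational principle, for every fixed $t>0$,
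\[\E\,\xi(A,B)\le o(n)/t+O(tLn).\]
Hence $\E\,\xi(A,B)\le o(n)$. Since $\sum_v\E\,\xi_v(A,B)\ge\beta n$, the cycles longer than $L$ contain at least $\delta n$ vertices in expectation, for large $n$ and some $\delta>0$ independent of $L$. Now let $L$ grow slowly.
\end{proof}

Let $V^*=\{v:\|c_v\|_2^2\ge\beta/2\}$. As $\|c_v\|_2^2\le2$, we have $|V^*|\ge\beta n/4$. Let $\theta=\beta^2/1000$. By iterating (E1), or by applying (E2) to a power of the adjacency matrix, we can fix $r_1$ such that any two sets of at least $\theta n$ vertices are within distance $r_1$ of each other. Put $r=r_0+r_1$.

Delete $O(\sqrt n)$ edges from $A+B$, chosen as a function of $A+B$, so as to split each cycle longer than $\sqrt n$ into paths with between $2$ and $\sqrt n$ vertices. Then exchange each component independently with probability $1/2$, and call the result $(\tA,\tB)$.

\begin{claim}\label{cl:pin}
There is a random variable $\Y$ with $H(\Y)=o(n)$ and $\frac1n\sum_vI\big(\tA[v,r];\tB[v,r]\mid\Y\big)=o(1)$.
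\end{claim}

\begin{proof}
Given $A+B$, the pair $(\tA,\tB)$ is uniform on a set at least as large as the set of possibilities for $(A,B)$. Also $A+B$ can be recovered from $\tA+\tB$ and $o(n)$ further bits. So $H(\tA,\tB)\ge H(A)+H(B)-o(n)$. The deletion changes the logarithm of the total weight by $o(n)$, and \eqref{eq:upper} gives $f(\tA),f(\tB)\le\log Z+o(n)$. It follows that $I(\tA;\tB)=o(n)$.

Choose $m=o(n)$ with $I(\tA;\tB)=o(m)$. Let $v_1,v_2,\dots$ be independent uniformly random vertices, and let $\Y_j$ record $v_i,\tA[v_i,r],\tB[v_i,r]$ for all $i\le j$. The chain rule gives
\[I(\tA;\tB\mid\Y_j)-I(\tA;\tB\mid\Y_{j+1})\ge\frac1n\sum_vI\big(\tA[v,r];\tB[v,r]\mid\Y_j\big).\]
So the right side is $o(1)$ for some $j<m$, and it remains so for some fixed choice of $v_1,\dots,v_j$. With this choice, $\Y=\Y_j$ has entropy $O(m)$.
\end{proof}

Let $\alpha_v,\alpha'_v$ be the conditional laws of $\tA[v,r],\tB[v,r]$ given $\Y$. In this paragraph all approximations are in total variation, on average over $v$ and $\Y$, with error $o(1)$. By Claim~\ref{cl:pin} and Pinsker's inequality, the conditional law of $(\tA[v,r],\tB[v,r])$ is close to $\alpha_v\times\alpha'_v$. We have $I(A;(B,\Y))\le H(\Y)=o(n)$ and $I(B;\Y)=o(n)$. Applying Claim~\ref{cl:pure} to both, we see that the conditional law of $(A[v,r],B[v,r])$ is close to $\kappa^A_{v,r}\times\kappa^B_{v,r}$. The two pairs have the same union unless a deleted edge meets $V(v,r)$. Hence $\alpha_v*\alpha'_v$ is close to $\kappa^A_{v,r}*\kappa^B_{v,r}$.

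By Claim~\ref{cl:long} and Proposition~\ref{prop:live}, there is a fixed $c>0$ for which $\kappa^A_{v,r},\kappa^B_{v,r}$ satisfy the hypothesis of Lemma~\ref{lem:factor} for all but $\theta n/2$ vertices $v$. Call $v$ \emph{good} if $(\alpha_v,\alpha_v')$ is within $\theta$ of $(\kappa^A_{v,r},\kappa^B_{v,r})$ or of $(\kappa^B_{v,r},\kappa^A_{v,r})$, and put $\sigma_v=1$ or $\sigma_v=-1$ accordingly. By Lemma~\ref{lem:factor}, the number $b$ of vertices that are not good satisfies $\E b\le\theta n$ for large $n$.

Let $m_u=\E[\xi_u(\tA,\tB)\mid\Y]$. If $v$ is good and $u\in V(v,r_1)$, then $V(u,r_0)\subseteq V(v,r)$, and so
\[\big|m_u-\sigma_v\|c_u\|_2^2\big|\le4\theta.\]
For $u\in V^*$ this gives $\sigma_vm_u\ge\beta/4$. In particular, two good vertices of $V^*$ within distance $r_1$ have the same sign. By the choice of $r_1$, one of the two signs occurs at fewer than $\theta n$ good vertices of $V^*$. Thus
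\[\Big|\sum_{u\in V^*}m_u\Big|\ge\frac\beta4\big(|V^*|-\theta n-b\big)-2(\theta n+b).\]
Taking expectations, the variable $X=\sum_{u\in V^*}\xi_u(\tA,\tB)$ satisfies $\E|X|\ge\beta^2n/25$.

On the other hand, condition on $(A,B)$. The term $\xi_u(\tA,\tB)$ depends only on the coins of the components meeting $V(u,r_0)$, and it changes sign when all of these are reversed. So it has mean zero and is correlated with only $O(\sqrt n)$ other terms. This gives $\E X^2=O(n^{3/2})$, a contradiction.
\end{proof}

\subsection{Using Rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $Q$ be the monomer--dimer matching of the whole graph with activity $x<1$, and let $J$ be its expected number of holes. The variational principle gives $f(Q)-J\log(1/x)\ge\log Z$. Since $f(Q)-\log Z=O(n)$, we get both $f(Q)\ge\log Z$ and $J=O(n/\log(1/x))$. By Theorem~\ref{thm:rigid} we can fix $x$ so that the laws of $Q[v,r]$ and $R[v,r]$ are within $\eta/2$ on average.

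It remains for (a) to recall why $Q$ is local~\cite{HL,KK,BGKNT}. For an induced subgraph $G'$, let $\Xi(G')$ be the sum of $w(M)x^{\#\text{holes}}$ over its matchings, and let $h_{G'}(u)=\Xi(G'-u)/\Xi(G')$. Then
\[h_{G'}(u)=\Big(x+\sum_{y:\,uy\in E(G')}w(uy)\,h_{G'-u}(y)\Big)^{-1}.\]
All these values lie in $[(x+dK/x)^{-1},1/x]$. On this range the recursion contracts the maximum difference of logarithms by the factor $dK/(x^2+dK)<1$. So the ball of radius $s$ around $u$ determines $h_{G'}(u)$ up to an error that is exponentially small in $s$. The probability of each value of $Q[v,r]$ is an explicit weight times a product of boundedly many such ratios. This proves (a) for large $s$.

For (b), suppose that the event $X\ge\E X+\eta n$ has probability at least $e^{-\delta n}/2$. Conditioning $R$ on it gives a random perfect matching with free energy at least $\log Z-\delta n-\log2$, under which the mean of $X$ is larger by at least $\eta n$. For small $\delta$ this contradicts Theorem~\ref{thm:rigid}, applied with $\eta/3$. The lower tail is the same.
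\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Fix an isomorphism type of marked ball of radius $r$, and let $\eta>0$. By Theorem~\ref{thm:local}(a), its expected frequency in $(G_i,R_i)$ is eventually within $\eta$ of the average of a fixed function of the balls of radius $s$ in $G_i$. This average converges to a number determined by the local limit of $G_i$. As $\eta$ is arbitrary, the expected frequency converges as well. Theorem~\ref{thm:local}(b) gives convergence in probability.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:live}}\label{sec:live}

Suppose that the proposition fails. Then, along a subsequence, there are a fixed $\eta>0$ and edge sets $F$ with
\[|F|\ge\eta n,\qquad \E|A\cap F|+\E|B\cap F|=o(n).\]
Let $w'$ be obtained from $w$ by halving the weights on $F$, and let $f'$ be the corresponding free energy. Then
\begin{equation}\label{eq:penalty}
f'(A),\,f'(B)\ge\log Z-o(n).
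\end{equation}
We derive a contradiction separately in the two cases. Each argument uses a small constant $\eps$, and no implicit constant depends on it.

\begin{proof}[Proof under (E2)]
Let $m=\lfloor\eps n\rfloor$. With probability $1-o(1)$ we have $|A\cap F|\le\eta n/4$. So by \eqref{eq:penalty} and the variational principle, the perfect matchings $M$ with $|M\cap F|\le\eta n/4$ have total $w'$-weight at least $Ze^{-o(n)}$.

Given such an $M$, choose a set $Y\subseteq F\setminus M$ of $m$ edges, no two of which meet a common edge of $M$. Each chosen edge rules out at most $4d$ edges, so for small $\eps$ there are at least $(\eta n/2)^m/m!\ge(\eta/2\eps)^m$ choices. Add $Y$ to $M$ and remove the $2m$ edges of $M$ that meet it. The resulting set $S$ of holes consists of one neighbor of each vertex of $Y$. For each $Y$ there are at most $d^{2m}$ sets $S$ of this form, and $M$ can be recovered from $Y$ and the new matching in at most $d^{2m}$ ways.

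For such $Y$ and $S$, let $a_j(Y,S)$ be the total $w'$-weight of the matchings that contain $Y$ and have exactly $j$ holes, all in $S$. We have shown that
\begin{equation}\label{eq:many}
\sum_{Y,S}a_{2m}(Y,S)\ge Z\,(\eta/\eps)^m\,e^{-O(m)}.
\end{equation}

Let $j$ be even with $m/10\le j\le2m$. We apply Lemma~\ref{lem:paths} to the matchings counted by $a_j(Y,S)$, with $O$ the vertex set of $Y$. Each augmentation gives a matching $M'$ counted by $a_{j-2}(Y,S)$. It is undone along an alternating path that has $2k+1$ edges of $M'$ and both ends in $S$. By \eqref{eq:mix} for $M'$, the number of such paths is at most
\[d^{2k}\big(\lambda^{2k}|S|+|S|^2/n\big)\le2d^{2k}(20j)^2/n.\]
Comparing the two counts and using \eqref{eq:cheap}, we get $a_j(Y,S)\le O(\eps^{-1/100})\,a_{j-2}(Y,S)$.

Let $j_0$ be the largest even integer below $m/10$. A matching $M'$ contains at most $2^{|M'\cap F|}$ sets $Y$, and $2^{|M'\cap F|}w'(M')=w(M')$. By Lemma~\ref{lem:repair},
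\[\sum_{Y,S}a_{2m}(Y,S)\le e^{O(m)}\eps^{-m/100}\sum_{Y,S}a_{j_0}(Y,S)\le e^{O(m)}\eps^{-m/100}Z_{j_0}\le Z\,e^{O(m)}\eps^{-m/4}.\]
This contradicts \eqref{eq:many} when $\eps$ is small.
\end{proof}

Under (E1) we use monomer--dimer matchings in which each vertex $v$ has its own activity $x_v>0$. Let $\Xi(G)=\sum_Mw'(M)\prod_{v\text{ hole}}x_v$, and define $\Xi$ for induced subgraphs in the same way. Put $h(v)=\Xi(G-v)/\Xi(G)$. In the corresponding random matching, $v$ is a hole with probability $x_vh(v)$, and the edge $uv$ appears with probability $p(uv)=w'(uv)\,\Xi(G-u-v)/\Xi(G)$. The next two inequalities are instances of the standard path-exchange argument, and the first goes back to Heilmann and Lieb~\cite{HL}.

\begin{lemma}\label{lem:HL}
If $G$ is bipartite and $b,u$ are distinct neighbors of $v$, then
\[h(b)h(v)\le2K\,p(bv)\qquad\text{and}\qquad h(u)\ge\frac{p(uv)}{4K^2}\,h(b).\]
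\end{lemma}

\begin{proof}
Let $M_1$ be a matching of $G-b$, and let $M_2$ be a matching of $G-v$ or of $G-u-v$. The component of $b$ in $M_1+M_2$ is a path starting at $b$, possibly with no edges. It enters the class of $v$ only along edges of $M_2$, so it avoids $v$. Exchanging this path is injective and preserves the product of the weights, activities included. In the second case we distinguish whether or not the path ends at $u$. This gives
\begin{align*}
\Xi(G-b)\,\Xi(G-v)&\le\Xi(G)\,\Xi(G-b-v),\\
\Xi(G-b)\,\Xi(G-u-v)&\le\Xi(G-u)\,\Xi(G-b-v)+\Xi(G)\,\Xi(G-u-b-v).
\end{align*}
Adding the edge $bv$ to a matching shows that each term on the right of the second line is at most $\Xi(G-u)\,\Xi(G)/w'(bv)$. Now use $1/(2K)\le w'\le K$.
\end{proof}

\begin{proof}[Proof under (E1)]
For $0<\eps\le1/2$, let $\Psi(\eps)$ be the maximum of $f'$ over random matchings in which every vertex is a hole with probability exactly $\eps$. The vector with $(1-\eps)/d$ on every edge is in the interior of the matching polytope of the bipartite graph $G$, so some such random matching has full support. By Lagrange multipliers, the maximizer $Q_\eps$ is a monomer--dimer matching with edge weights $w'$ and some positive activities $x_v$. With these activities,
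\begin{equation}\label{eq:dual}
x_vh(v)=\eps\quad\text{for all }v,\qquad\log\Xi(G)=\Psi(\eps)+\eps\sum_v\log x_v.
\end{equation}
Replacing $A$ by the empty matching with probability $\eps$ gives a lower bound on $\Psi$, and \eqref{eq:upper} gives an upper bound. For fixed $\eps$ and large $n$, they show that $g(\eps)=(\Psi(\eps)-\log Z)/(\eps n)$ satisfies
\begin{equation}\label{eq:g}
-O(1)\le g(\eps)\le O(\log(1/\eps)).
\end{equation}
Applying \eqref{eq:upper} to $Q_\eps$ also gives
\begin{equation}\label{eq:fewF}
\sum_{e\in F}p(e)=\frac{f(Q_\eps)-\Psi(\eps)}{\log2}=O\big(\eps\log(1/\eps)\,n\big).
\end{equation}
We will contradict \eqref{eq:fewF} at a suitable value of $\eps$.

The variational principle for $\Xi(G)$, applied to $Q_{2\eps}$, gives $\Psi(2\eps)+2\eps\sum_v\log x_v\le\log\Xi(G)$. Together with \eqref{eq:dual} this yields
\[\log\Xi(G)\le2\Psi(\eps)-\Psi(2\eps)=\log Z+2\eps n\big(g(\eps)-g(2\eps)\big).\]
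By \eqref{eq:g}, the sum of $g(\eps)-g(2\eps)$ over $\eps=2^{-i}$ with $m<i\le2m$ is $O(m)$. So, after passing to a subsequence, we may fix an arbitrarily small $\eps$ such that
\begin{equation}\label{eq:scale}
\log\Xi(G)\le\log Z+O(\eps n).
\end{equation}

\begin{claim}\label{cl:liquid}
There exists $c_1>0$, independent of $\eps$, such that $h(u)h(v)\ge c_1$ for at least $\delta n/4$ edges $uv$.
\end{claim}

\begin{proof}
Call a cycle of $A+B$ long if its length exceeds $L$. Select each edge of each long cycle independently with probability $\eps$. On each cycle with an odd number of selected edges, discard one of them. Let $Y$ be the set that remains, and let $y=\E|Y|$. There are at most $n/L$ long cycles, and specifying the discarded edges takes $O(n\log L/L)=o(n)$ bits. Hence, for large $n$,
\[\eps\delta n/2\le y\le\eps n,\qquad H(Y\mid A,B)\ge y\log(1/\eps)-o(n).\]

Delete $Y$ from $A+B$. Each cycle that is cut falls into an even number of paths, some of which may be single vertices. Exchange every second path, and call the result $(A',B')$. Each edge of $Y$ creates a hole of $A'$ at one of its ends and a hole of $B'$ at the other. These account for all the holes, each exactly once. In particular, $H(Y\mid A')$ and $H(Y\mid B')$ are at most $y\log d$. Moreover, $(A',B',Y)$ determines $(A,B)$ up to one bit for each long cycle. Therefore
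\begin{align*}
H(A')+H(B')&\ge2H(Y)+H(A',B'\mid Y)-O(\eps n)\\
&=H(Y)+H(A',B',Y)-O(\eps n)\\
&\ge H(A)+H(B)+2y\log(1/\eps)-O(\eps n).
\end{align*}
By \eqref{eq:penalty}, it follows that $f'(A')+f'(B')\ge2\log Z+2y\log(1/\eps)-O(\eps n)$. On the other hand, the variational principle and \eqref{eq:scale} give
\[f'(A')+f'(B')+\sum_{uv}\Pr(uv\in Y)\log(x_ux_v)\le2\log Z+O(\eps n).\]
Subtracting, and using $x_v=\eps/h(v)$ and $y\le\eps n$, we obtain
\[\sum_{uv}\Pr(uv\in Y)\log\frac{2K}{h(u)h(v)}=O(\eps n).\]
Every term is nonnegative by Lemma~\ref{lem:HL}. The numbers $\Pr(uv\in Y)$ are at most $\eps$ and sum to at least $\eps\delta n/2$. The claim now follows from Markov's inequality.
\end{proof}

\begin{claim}\label{cl:flat}
For each $\theta>0$ there exists $C$ such that the following holds whenever $\eps\le\gamma\theta/4$. After removing at most $2\theta n$ vertices from each class, the values of $h$ within each class differ by a factor of at most $C$.
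\end{claim}

\begin{proof}
Fix a class, and let $S(t)$ be the set of its vertices with $h\ge t$. Put $a=\gamma\theta/(4d)$ and $t'=ta/(4K^2)$. By Lemma~\ref{lem:HL}, if $v\in N(S(t))$ and $p(uv)\ge a$, then $u\in S(t')$. Summing $p$ over the edges that meet $N(S(t))$ gives
\[(1-\eps)|N(S(t))|\le|S(t')|+adn.\]
If $\theta n\le|S(t)|\le n/2-\theta n$, then (E1) implies $|S(t')|\ge|S(t)|+\gamma\theta n/2$. Start with the largest $t$ for which $|S(t)|\ge\theta n$, so that fewer than $\theta n$ vertices of the class have $h>t$. After at most $1+1/(\gamma\theta)$ iterations, the set contains all but $\theta n$ vertices of the class.
\end{proof}

Apply Claim~\ref{cl:flat} with $\theta=\min\{\delta,\eta\}/(20d)$. The removed vertices meet at most $\min\{\delta,\eta\}n/5$ edges. So one of the edges from Claim~\ref{cl:liquid} avoids them, and hence every edge $uv$ that avoids them has $h(u)h(v)\ge c_1/C^2$. By Lemma~\ref{lem:HL}, at least $\eta n/2$ edges $e\in F$ have $p(e)\ge c_1/(2KC^2)$. This bound does not depend on $\eps$, so it contradicts \eqref{eq:fewF} when $\eps$ is small.
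\end{proof}

\section{Further Directions}

Our proof gives no useful dependence of $s$ and $\delta$ on $\eta$, and it says nothing about any one prescribed vertex. It would be interesting to know whether $|R\cap D|$ has variance $O(n)$ in every expander, and whether it is asymptotically normal when its variance is linear in $n$. Such a limit law would be the bounded degree counterpart of the Poisson laws in \cite{SS,GJ}.

For non-bipartite graphs we needed a large spectral gap. Apart from the fact that sets of linear size are at bounded distance from each other, the gap was used only for Lemma~\ref{lem:repair} and Proposition~\ref{prop:live}. Do our results hold for all $d$-regular graphs of even order which have a fixed two-sided spectral gap and in which every odd set of vertices is left by at least $d$ edges?

\end{document}
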